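# A short proof of the sharp empirical Bernstein inequality for the variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez-Taboada and Ramdas constructed confidence bounds for the variance of bounded, martingale-dependent observations whose widths match Bernstein's oracle width to first order. We give a short, self-contained proof of their theorem for the same bounds and the same tuning, including the degenerate case and the Hilbert-space extension. The new ingredient is a deterministic cubic inequality for the plug-in weights. It removes the need for convergence rates of the estimators, so the strong law of large numbers is the only limit theorem used.

## 1. Previous work and what is new

Audibert, Munos and Szepesvári [1] and Maurer and Pontil [2] gave finite-sample confidence bounds for the variance of bounded data. These do not attain the oracle width
$$\sqrt{2V\log(1/\alpha)/n},\qquad V=\operatorname{Var}[(X-\mu)^2].$$
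Martinez-Taboada and Ramdas [3] attained it without knowing $\mu$ or $V$, and under martingale dependence.

For the *mean*, the corresponding limit was proved by Waudby-Smith and Ramdas [4] for i.i.d. data, and by Wang and Ramdas [5] under martingale dependence. Those results do not apply directly here, because squared residuals about an estimated mean have varying conditional means. The recent papers [6, 7] also concern means and use different intervals. I know of no proof of the variance theorem other than the one in [3].

That proof establishes coverage by standard supermartingale arguments, which Section 3 reproduces in compact form. Almost all of its length is spent on sharpness, for which its appendices develop twelve lemmas and seven propositions. The case $V=0$, which includes a fair coin, is treated by deriving almost sure rates for the estimators from two applications of the martingale law of the iterated logarithm.

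**What is new is the proof of sharpness**, in Sections 4 and 5. It rests on two monotonicity observations.

* The main weights $\gamma_i$ have $\gamma_i/i$ nonincreasing. This gives a cubic inequality which bounds the radius on every data sequence and settles $V=0$. It also shows that no observation carries more than $O(n^{-2/3})$ of the total weight, which makes the correction terms negligible for every $V$.
* The weights used to estimate the mean are nonincreasing. Consistency of that estimator therefore follows from the ordinary strong law by summation by parts.

The hypotheses below are slightly weaker than those of [3]. The proof also covers three points not written out there: the weights reset to zero, the passage to the quadratic root defining the lower bound, and sharpness in Hilbert space.

## 2. The theorem

Let $K$ be a closed ball of radius $1/2$ and centre $x_0$ in a separable real Hilbert space with norm $|\cdot|$. The scalar case is $K=[0,1]$. Let $(X_i)_{i\ge1}$ be adapted to a filtration, and write $\mathbb E_{i-1}$ for conditional expectation given the past. Assume that, for constants $\mu$ and $\sigma^2$,
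$$X_i\in K,\qquad \mathbb E_{i-1}X_i=\mu,\qquad \mathbb E_{i-1}|X_i-\mu|^2=\sigma^2. \tag{A}$$
Put $\psi(\lambda)=-\log(1-\lambda)-\lambda$ and $\varphi(w)=e^w-1-w$.

### The bounds

Given predictable $m_i\in K$, $s_i\in[0,1]$ and $\lambda_i\in[0,1)$, define
$$Y_i=|X_i-m_i|^2,\qquad z_i=(Y_i-s_i)^2,\qquad \Lambda_t=\sum_{i\le t}\lambda_i .$$
Both $Y_i$ and $z_i$ lie in $[0,1]$. Whenever $\Lambda_t>0$, let
$$D_t=\frac{\sum_{i\le t}\lambda_iY_i}{\Lambda_t},\qquad
R_t(\delta)=\frac{\log(1/\delta)+\sum_{i\le t}\psi(\lambda_i)z_i}{\Lambda_t}.$$
The **upper bound** at level $\alpha\in(0,1)$ is $U_t=D_t+R_t(\alpha)$.

For the lower bound, split $\alpha=\beta+\delta$ with $\beta,\delta>0$. Take predictable $w_k\ge0$, put $W_i=\sum_{k<i}w_k$, and use
$$m_i=\frac{\sum_{k<i}w_kX_k}{W_i},\qquad
r_i(x)=\frac{\log(2/\beta)+x\sum_{k<i}\varphi(w_k)}{W_i}. \tag{1}$$
When $W_i=0$, set $m_i=x_0$ and $r_i\equiv1/2$. The **lower bound** $L_t$ is the largest real solution of
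$$x+G_t(x)=D_t-R_t(\delta),\qquad\text{where}\quad G_t(x)=\frac{\sum_{i\le t}\lambda_ir_i(x)^2}{\Lambda_t}. \tag{2}$$
Set $L_t=-\infty$ if there is no solution. The quadratic formula gives the expression in [3, Corollary 4.4].

### The tuning for sample size $n$

Fix $c_1\in(0,1)$, $c_2,c_3\in(0,1]$, $c_4\in K$ and $c_5>0$. Define
$$\bar X_i=\frac{c_4+\sum_{j<i}X_j}{i},\qquad
s_i=\frac{c_3+\sum_{j<i}|X_j-\bar X_j|^2}{i},$$
$$Q_i=c_2+\sum_{j<i}z_j,\qquad
\gamma_i=\min\Big\{c_1,\sqrt{\frac{2\ell\, i}{nQ_i}}\Big\}. \tag{3}$$
The ratio $Q_i/i$ is the estimator denoted $\widehat m_{4,i}^2$ in [3].

For $U_n$, take $m_i=\bar X_i$, $\ell=\log(1/\alpha)$ and $\lambda_i=\gamma_i$.

For $L_n$, take $m_i$ from (1), $\ell=\log(1/\delta)$, and
$$w_i=\min\Big\{c_5,\sqrt{\frac{2h}{i\,s_i\log(1+i)}}\Big\},\qquad
\lambda_i=\gamma_i\mathbf 1\{i\notin J\},$$
where $J=\{1\}\cup\{i\le n:r_i(s_i)>1\}$.

The main text of [3] uses $h=\log(2/\alpha)$ and this $J$. Its appendices use $h=\log(2/\beta)$ and $J=\varnothing$. We allow either $J$, and any deterministic $h=h_n$ in $[\log2,\log(2/\beta)]$. All the resulting sequences are predictable.

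**Theorem.** *Assume* (A).

**(a) Coverage.** *For arbitrary predictable choices, each of the events*
$$\{\sigma^2<U_t\text{ for all }t\text{ with }\Lambda_t>0\},\qquad
\{L_t<\sigma^2\text{ for all }t\text{ with }\Lambda_t>0\}$$
*has probability at least $1-\alpha$.*

**(b) Sharpness.** *Suppose also that*
$$\frac1n\sum_{i\le n}\operatorname{Var}_{i-1}\big(|X_i-\mu|^2\big)\to V\ge0\quad\text{almost surely}. \tag{B}$$
*Use the tuning above, with deterministic $\beta=\beta_n\to0$ satisfying $\log(2/\beta_n)=n^{o(1)}$. Then, almost surely,*
$$\lim_{n\to\infty}\sqrt n\,(U_n-D_n)=\lim_{n\to\infty}\sqrt n\,(D_n-L_n)=\sqrt{2V\log(1/\alpha)}.$$
*In each limit, $D_n$ is computed with the tuning of the corresponding bound.*

This contains Corollaries 4.3, 4.4 and 4.8 of [3] and their Hilbert-space versions. There, every summand in (B) is assumed to equal $V$, and $\beta_n=\alpha/\log n$.

## 3. Proof of coverage

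We use Ville's inequality [8]: a nonnegative supermartingale starting at $1$ ever reaches $1/\delta$ with probability at most $\delta$.

**The squared residuals.** This argument follows [9, 10, 4, 3]. For $|\xi|\le1$ and $0\le\lambda<1$,
$$\lambda\xi-\log(1+\lambda\xi)=\sum_{k\ge2}\frac{(-\lambda\xi)^k}{k}\le\xi^2\psi(\lambda).$$
Taking $\xi_i=\pm(Y_i-s_i)$ gives
$$\mathbb E_{i-1}e^{\lambda_i\xi_i-\psi(\lambda_i)z_i}\le1+\lambda_i\mathbb E_{i-1}\xi_i\le e^{\lambda_i\mathbb E_{i-1}\xi_i}.$$
Since $\mathbb E_{i-1}Y_i=\sigma^2+|m_i-\mu|^2$, both processes
$$\exp\sum_{i\le t}\Big(\pm\lambda_i\big(Y_i-\sigma^2-|m_i-\mu|^2\big)-\psi(\lambda_i)z_i\Big)$$
are supermartingales. This proves Theorem 4.1 of [3].

Let $E_t=\Lambda_t^{-1}\sum_{i\le t}\lambda_i|m_i-\mu|^2\ge0$. By Ville's inequality, for each sign and each $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\pm(D_t-\sigma^2-E_t)<R_t(\delta)\quad\text{whenever }\Lambda_t>0. \tag{4}$$
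The minus sign with $\delta=\alpha$ proves the upper bound.

**The mean.** We use Pinelis's hyperbolic cosine method [11]. For vectors $x,\xi$ with $|\xi|\le1$, let
$$g(u)=\cosh|x+u\xi|=\sum_{k\ge0}\frac{|x+u\xi|^{2k}}{(2k)!}.$$
By Cauchy–Schwarz, the second derivative of $|x+u\xi|^{2k}$ is at most $2k(2k-1)|\xi|^2|x+u\xi|^{2k-2}$. Hence $g''(u)\le|\xi|^2g(u)\le|\xi|^2e^ug(0)$ for $u\ge0$. Integrating twice,
$$g(w)\le g(0)\big(1+|\xi|^2\varphi(w)\big)+wg'(0).$$
The term $g'(0)$ is linear in $\xi$. It therefore has conditional mean zero when $\xi=X_t-\mu$ and $x$ is predictable. It follows that
$$\cosh\Big|\sum_{k\le t}w_k(X_k-\mu)\Big|\cdot\exp\Big(-\sigma^2\sum_{k\le t}\varphi(w_k)\Big)$$
is a supermartingale. Apply Ville's inequality and $\cosh u\ge e^u/2$. With probability at least $1-\beta$, we get $|m_i-\mu|\le r_i(\sigma^2)$ for all $i$, and so $E_t\le G_t(\sigma^2)$.

Combine this with the plus sign in (4). With probability at least $1-\alpha$,
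$$D_t-R_t(\delta)<\sigma^2+G_t(\sigma^2)\quad\text{whenever }\Lambda_t>0.$$
The function $x+G_t(x)$ is increasing on $[0,\infty)$, so (2) then has no solution $x\ge\sigma^2$. This proves (a). ∎

## 4. A deterministic lemma

**Lemma.** *Let $\ell>0$ and $z_1,\dots,z_n\in[0,1]$ be arbitrary. Define $Q_i$ and $\gamma_i$ by* (3), *and put*
$$\Gamma=\sum_{i\le n}\gamma_i,\qquad \rho=\frac{\ell+\sum_{i\le n}\psi(\gamma_i)z_i}{\Gamma}.$$
*Then, with $C$ depending only on $c_1$ and $c_2$,*
$$\max_{i\le n}\frac{\gamma_i}{\Gamma}\le C\,\frac{(1+\ell)^{1/3}}{n^{2/3}},\qquad
\rho\le C\,\frac{\ell+\sqrt{\ell Q_{n+1}}}{n}. \tag{5}$$

*Proof.* Since $Q_i$ is nondecreasing, $\gamma_i/i$ is nonincreasing. Thus
$$\Gamma\ge\sum_{j\le i}\frac ji\,\gamma_i\ge\frac{i\gamma_i}{2}. \tag{6}$$
Multiplying $\gamma_i\le2\Gamma/i$ by $\gamma_i^2\le2\ell i/(nQ_i)$ cancels the factor $i$:
$$\boxed{\ \gamma_i^3\le\frac{4\ell\,\Gamma}{nQ_i}\ } \tag{7}$$
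Also, (6) at $i=n$ reads
$$\Gamma\ge\frac n2\min\Big\{c_1,\sqrt{2\ell/Q_n}\Big\}. \tag{8}$$

As $Q_n\le n$, (8) gives $\ell/\Gamma^2\le C(1+\ell)/n$. Dividing (7) by $\Gamma^3$ and using $Q_i\ge c_2$ proves the first bound.

For the second, put $b=(\ell+\sqrt{\ell Q_{n+1}})/n$. By (8), $\ell/\Gamma\le Cb$. Since $Q_{i+1}\le(1+1/c_2)Q_i$, the sum–integral comparison familiar from adaptive online learning [12] gives
$$\sum_{i\le n}\frac{z_i}{Q_i^{2/3}}\le C\sum_{i\le n}\frac{Q_{i+1}-Q_i}{Q_{i+1}^{2/3}}\le C\int_0^{Q_{n+1}}\frac{du}{u^{2/3}}=3C\,Q_{n+1}^{1/3}.$$
Now use $\psi(\gamma)\le C\gamma^2$ on $[0,c_1]$, and bound $\gamma_i^2$ by (7). Allowing $C$ to change,
$$\frac1\Gamma\sum_{i\le n}\psi(\gamma_i)z_i
\le\frac C\Gamma\Big(\frac{\ell\Gamma}{n}\Big)^{2/3}Q_{n+1}^{1/3}
=C\Big(\frac{\ell Q_{n+1}}{n^2}\cdot\frac{\ell}{\Gamma}\Big)^{1/3}\le Cb.\qquad∎$$

## 5. Proof of sharpness

The partial sums $Z_n$ of uniformly bounded Hilbert-valued martingale differences satisfy $Z_n/n\to0$ almost surely. Indeed, $\mathbb E|Z_n|^2=O(n)$ makes $\sum_k|Z_{k^2}/k^2|^2$ almost surely finite, and $Z_n$ moves by $O(k)$ between $k^2$ and $(k+1)^2$.

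Let $\zeta_i=(|X_i-\mu|^2-\sigma^2)^2$. Its conditional mean is the $i$th summand in (B). Three applications of this strong law give, almost surely,
$$\frac1n\sum_{i\le n}X_i\to\mu,\qquad
\frac1n\sum_{i\le n}|X_i-\mu|^2\to\sigma^2,\qquad
\frac1n\sum_{i\le n}\zeta_i\to V. \tag{9}$$
If $\sigma=0$, then also $X_i=\mu$ for all $i$ almost surely.

Fix a sample path with these properties. **The rest of the proof is deterministic.** Constants may depend on the path and the fixed parameters, but not on $i$ or $n$.

The sequences $\bar X_i$ and $s_i$ do not depend on $n$. The sequences $w_i,m_i,z_i,Q_i$ may depend on $n$ through $h$. Convergence *uniformly* will mean convergence as $i\to\infty$, uniformly in $n$. Cesàro averaging preserves it.

### Step 1. The estimators are consistent

For $m\in K$,
$$\big||X_i-m|^2-|X_i-\mu|^2\big|\le2|m-\mu|. \tag{10}$$
So (9) gives $\bar X_i\to\mu$, and then $s_i\to\sigma^2$.

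Next consider the weighted mean (1). Since $is_i$ is nondecreasing, $w_i$ is nonincreasing. As $s_i\le1$ and $h\ge\log2$, there is a constant $c>0$ with
$$W_i\ge(i-1)w_{i-1}\ge c\sqrt{(i-1)/\log i}\qquad(i\ge2). \tag{11}$$
Let $S_k=\sum_{j\le k}(X_j-\mu)$. For each $\varepsilon>0$, (9) gives a constant $C_\varepsilon$ with $|S_k|\le\varepsilon k+C_\varepsilon$ for all $k$. Summation by parts yields
$$W_i(m_i-\mu)=\sum_{k<i}d_kS_k,$$
where $d_k=w_k-w_{k+1}$ for $k<i-1$ and $d_{i-1}=w_{i-1}$. These coefficients are nonnegative, with $\sum d_k=w_1\le c_5$ and $\sum kd_k=W_i$. Therefore
$$|m_i-\mu|\le\varepsilon+c_5C_\varepsilon/W_i,$$
and $m_i\to\mu$ uniformly by (11).

For either choice of $m_i$, (10) now gives
$$|z_i-\zeta_i|\le4|m_i-\mu|+2|s_i-\sigma^2|\to0\quad\text{uniformly}.$$
Averaging and using (9),
$$q_i:=Q_i/i\to V\quad\text{uniformly}. \tag{12}$$

### Step 2. The main term

Let $\rho_n$ be the radius in the Lemma. For both tunings $\ell\to\log(1/\alpha)$. We claim that
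$$\sqrt n\,\rho_n\to\sqrt{2V\log(1/\alpha)}. \tag{13}$$

If $V=0$, this is immediate from (5) and (12).

If $V>0$, we make the usual Cesàro computation, as in [4, 3]. By (12) and $q_i\ge c_2/i$, the $q_i$ are bounded below by a positive constant. So for large $n$ we have $\gamma_i=\sqrt{2\ell/(nq_i)}$ for all $i$, and $\max_i\gamma_i\to0$. Since $\psi(\gamma)\sim\gamma^2/2$ at zero,
$$\sqrt n\,\rho_n=\frac{\ell+(1+o(1))\,\ell\cdot\frac1n\sum_{i\le n}z_i/q_i}{\sqrt{2\ell}\cdot\frac1n\sum_{i\le n}q_i^{-1/2}}.$$
By (12), the average in the denominator tends to $V^{-1/2}$. The average in the numerator equals $\frac1{nV}\sum_{i\le n}z_i+o(1)$, which tends to $1$. This proves (13).

Since $U_n-D_n=\rho_n$, the upper bound is sharp. From now on we use the tuning of $L_n$.

### Step 3. The corrections are negligible

First,
$$\sigma^2\sum_{k\le n}\varphi(w_k)=O(h\log n).$$
This is trivial if $\sigma=0$. If $\sigma>0$, then $\inf_ks_k>0$, so $\varphi(w_k)=O(w_k^2)=O(h/k)$. Together with (11) and $h\le\log(2/\beta)$, this gives
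$$T_n:=\sum_{i\le n}r_i(\sigma^2)^2\le\frac14+C\log^2(2/\beta)\,\log^2n\sum_{i=2}^n\frac{\log i}{i-1}\le n^{o(1)}.$$

The same sum bounds the number of weights reset to zero. By convexity of $\varphi$, each affine function $r_i$ has slope in $[0,B]$, where $B=\varphi(c_5)/c_5$. Choose $i_0\ge1$ such that $B|s_i-\sigma^2|\le1/2$ for $i>i_0$. For such $i$, membership in $J$ forces $r_i(\sigma^2)>1/2$. Hence
$$|J|\le i_0+4T_n\le n^{o(1)}.$$

By the first bound in (5), the fraction of weight removed is
$$\theta_n:=\frac1\Gamma\sum_{i\in J}\gamma_i\le n^{-2/3+o(1)}=o(n^{-1/2}).$$
Thus $\Lambda_n=(1-\theta_n)\Gamma$ is positive for large $n$, and $\max_i\lambda_i/\Lambda_n=O(n^{-2/3})$. Using $\psi(\gamma_i)z_i=O(\gamma_i)$, we obtain
$$R_n(\delta)=\frac{\rho_n-O(\theta_n)}{1-\theta_n}=\rho_n+o(n^{-1/2}),\qquad
G_n(\sigma^2)=O(n^{-2/3}T_n)=o(n^{-1/2}). \tag{14}$$

### Step 4. The root

Fix $\eta>0$. Put $y_n=D_n-R_n(\delta)$ and $x_n=y_n-\eta/\sqrt n$. We check that $G_n(x_n)=o(n^{-1/2})$.

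* If $\sigma>0$, then $|r_i(x_n)|\le\max\{1,|x_n|/\sigma^2\}\,r_i(\sigma^2)$, because $r_i$ has nonnegative coefficients. The sequence $x_n$ is bounded, so (14) applies.
* If $\sigma=0$, then $X_i=m_i=\mu$ for $i\ge2$. Hence $D_n\le\lambda_1/\Lambda_n$ and $x_n=O(n^{-1/2})$. So $G_n(x_n)\le2G_n(0)+2B^2x_n^2=o(n^{-1/2})$.

For large $n$ it follows that
$$x_n+G_n(x_n)<y_n\le y_n+G_n(y_n).$$
Thus (2) has a solution in $(x_n,y_n]$. It has none above $y_n$, since $G_n\ge0$. Therefore
$$R_n(\delta)\le D_n-L_n<R_n(\delta)+\eta/\sqrt n.$$
As $\eta$ is arbitrary, (13) and (14) prove (b). ∎

**Remark.** The two intermediate limit theorems of [3] have been proved along the way. Its Theorem 4.6 is Step 2, which uses only that $\ell$ has a positive finite limit. Its Theorem 4.7 is the second estimate in (14).
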